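\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Assumption}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\gotn}{{\mathfrak n}}
\newcommand{\e}{\varepsilon}
\newcommand{\oo}{\boldsymbol{\omega}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\pps}{\boldsymbol{\psi}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\laa}{\langle}
\newcommand{\raa}{\rangle}

\begin{document}

\title{\bf Response solutions of degenerate strongly dissipative systems
from a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\e\ddot x+\dot x+\e g(x)=\e f(\oo t)$ near a point
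where $g$ minus the average of $f$ vanishes to odd order. Gentile proved that,
for a Bryuno vector $\oo$ and $|\e|$ below a computable threshold, there is an
analytic quasi-periodic solution with frequency vector $\oo$ which is smooth
in $\e$. We give a short proof of this theorem. The solution is the fixed
point of an explicit map with Lipschitz constant $O(\e)$, and smoothness at
$\e=0$ follows from this rate by Cauchy's estimate. No tree expansion,
multiscale analysis or bifurcation equation is needed. We also show that the
solution is locally unique among all quasi-periodic solutions.
\end{abstract}

\section{Introduction}
\label{sec:1}

This paper gives a new proof of the main result of \cite{G2}, which concerns
the forced oscillator
\begin{equation}
\e\ddot x+\dot x+\e g(x)=\e f(\oo t)
\label{eq:ode}
\end{equation}
when the damping coefficient $1/\e$ is large. Here $\oo\in\RRR^{d}$, and both
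the \emph{mechanical force} $g:\RRR\to\RRR$ and the \emph{forcing term}
$f:\TTT^{d}\to\RRR$ are real analytic, with $\TTT=\RRR/2\pi\ZZZ$. A
\emph{response solution} is a solution which is a function of
$\oo t\in\TTT^{d}$. For a function $h$ on $\TTT^{d}$ we denote by $h_{\nn}$
its Fourier coefficients and by $\laa h\raa=h_{\vzero}$ its average. The
hypotheses are those of \cite{G2}.

\begin{hyp}\label{hyp:1}
The Bryuno series $\sum_{m\ge0}2^{-m}\log(1/\alpha_{m})$ converges, where
$\alpha_{m}$ is the minimum of $|\oo\cdot\nn|$ over $\nn\in\ZZZ^{d}$ with
$0<|\nn|\le2^{m}$.
\end{hyp}

\begin{hyp}\label{hyp:2}
The function $g-f_{\vzero}$ vanishes to odd order $\gotn$ at some point
$c_{0}\in\RRR$.
\end{hyp}

Thus, for suitable constants $\Phi,\xi>0$ and $\Gamma\ge1$,
\[
|f_{\nn}|\le\Phi\ee^{-\xi|\nn|},\qquad
g(c_{0}+y)=f_{\vzero}+\sum_{k\ge\gotn}g_{k}y^{k},\qquad
g_{\gotn}\neq0,\qquad |g_{k}|\le\Gamma^{k},
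\]
the expansion being valid for $|y|<1/\Gamma$. Assumption \ref{hyp:1} will be
used only through its consequence
\begin{equation}
C(\delta):=\sup_{\nn\neq\vzero}\frac{\ee^{-\delta|\nn|}}{|\oo\cdot\nn|}<\infty
\qquad\text{for all }\delta>0 .
\label{eq:dio}
\end{equation}
Indeed, take $N$ such that $2^{-m}\log(1/\alpha_{m})\le\delta/2$ for $m>N$.
If $2^{m-1}<|\nn|\le2^{m}$ with $m>N$, then
$|\oo\cdot\nn|\ge\ee^{-\delta|\nn|}$. Hence
$C(\delta)\le\max\{1,1/\alpha_{N}\}$.

Existence of a response solution under these assumptions was established by
Gentile in \cite{G1}. In \cite[Theorem 2]{G2} he obtained the following
sharper statement, which is the one we reprove.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{hyp:1} and \ref{hyp:2} hold. One can compute explicitly a
number $\e_{0}>0$ such that (\ref{eq:ode}) has a response solution
$x_{0}(t)=c_{0}+u(\oo t,\e)$ whenever $|\e|<\e_{0}$. The function $u(\pps,\e)$
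is $O(\e)$, analytic in $\pps$ (so that $x_{0}$ is analytic in $t$), and
$C^{\infty}$ in $\e$ on the whole interval $(-\e_{0},\e_{0})$.
\end{theorem}

Our value of $\e_{0}$ is given in (\ref{eq:eps0}). It is also shown in
\cite{G2} that the equation which selects the average of the solution has a
single root, and it is asked whether there are other quasi-periodic solutions.
A standard energy argument, independent of the rest of the paper, gives a local
answer. By a quasi-periodic solution we mean one of the form $U(\oo't)$, with
$U$ a $C^{2}$ function on a torus of any dimension and $\oo'$ arbitrary.

\begin{theorem}\label{thm:uniq}
Let $g$ be strictly monotone on a compact interval $J$, and set
$\Lambda=\max_{J}|g'|$. If $0<\e^{2}\Lambda<1$, then (\ref{eq:ode}) has at
most one quasi-periodic solution with values in $J$.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{G2} combines the Newton polygon of
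a bifurcation equation with a renormalised tree expansion, and relies on the
multiscale bounds of \cite{G1}. For $\gotn=1$ much simpler arguments are known.
Calleja, Celletti and de la Llave \cite{CCL} used a contraction, and existence
holds for every $\oo$ \cite{GV1,WL}. For $\gotn\ge3$ the simplest proof we know
of is due to Corsi, Feola and Gentile \cite{CFG}, who need (\ref{eq:dio}) only
for the modes present in $f$. It avoids the multiscale analysis, but it still
requires a tree expansion, a count of the lines carrying small divisors, and a
separate bifurcation equation. Trees are also used in \cite{GV2}, where the
arithmetic condition is weakened for $d=2$. Cheng, de la Llave and Wang
\cite{CLW} applied the contraction principle to the related degenerate equation
$\dot x=x^{l}+h(\oo t,x)+\e f(\oo t,x)$ and to variants of it, including
zero-average forcing and second order oscillators. In their main theorem the
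leading term of the solution is a constant, and regularity at $\e=0$ is not
treated.

Several of our ingredients come from these works. The leading term of the
solution (Lemma \ref{lem:Y}) is that of \cite{G2}. Inverting the linear part
together with the averaged restoring force, and bounding its symbol as in Lemma
\ref{lem:symbol}, is the idea of \cite{CCL} for $\gotn=1$ and of \cite{CFG} for
$\gotn\ge3$. Complex values of $\e$ are used in \cite{CCL,CLW}. The underlying
mechanism is Bogoliubov's averaging principle \cite[Chapter V]{H}.

The simplification comes from two steps. First, for $\gotn\ge3$ the natural
fixed point equation contains a linear operator which is not small. Its
\emph{square} has norm $O(\e)$, because two divisors cannot both be much
smaller than their difference. This remark about divisors goes back to Siegel
\cite{S} and is the usual basis for counting lines in trees. Here it becomes a
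single operator inequality (Lemma \ref{lem:K}), and a linear substitution then
produces a contraction. Second, each iteration of this contraction gains a
factor $\e$ in a complex sector, while each derivative in $\e$ loses only one
such factor. This gives smoothness at $\e=0$. All odd $\gotn$ are treated at
once, and no result from the papers above is used.

\section{The fixed point equation}
\label{sec:2}

If $f$ is constant, then $u=0$ works for every $\e$. From now on $f$ is not
constant.

For $\sigma>0$ let $\calA_{\sigma}$ be the Banach algebra of complex functions
on $\TTT^{d}$ with
\[
\|h\|_{\sigma}=\sum_{\nn\in\ZZZ^{d}}|h_{\nn}|\,\ee^{\sigma|\nn|}<\infty .
\]
Its elements are analytic. We fix $\rho=\xi/2$ and write $\|\cdot\|$ for the
norm of $\calA_{\rho}$ and for the corresponding operator norm. Set
$D=\oo\cdot\partial_{\pps}$. If $\laa h\raa=0$, let $D^{-1}h$ be the
zero-average function with coefficients $h_{\nn}/(\ii\oo\cdot\nn)$. By
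(\ref{eq:dio}),
\begin{equation}
\|D^{-1}h\|_{\sigma}\le C(\delta)\|h\|_{\sigma+\delta} .
\label{eq:Dinv}
\end{equation}
So any function built from $f$ by finitely many sums, products and applications
of $D$ and $D^{-1}$ belongs to $\calA_{\sigma}$ for all $\sigma<\xi$.

\begin{lemma}\label{lem:Y}
Let $X=D^{-1}(f-f_{\vzero})$. There is exactly one $\zeta\in\RRR$ such that
$Y=\zeta+X$ satisfies $\laa Y^{\gotn}\raa=0$. Moreover
$\laa Y^{\gotn-1}\raa>0$.
\end{lemma}

\begin{proof}
The real polynomial $\zeta\mapsto\laa(\zeta+X)^{\gotn}\raa$ has odd degree. Its
derivative $\gotn\laa(\zeta+X)^{\gotn-1}\raa$ is positive, since $\gotn-1$ is
even and $X$ is real and not constant.
\end{proof}

Define
\[
a=\gotn g_{\gotn}\laa Y^{\gotn-1}\raa\neq0,\qquad
\mu=a\e^{\gotn},\qquad
p=1-\frac{Y^{\gotn-1}}{\laa Y^{\gotn-1}\raa},\qquad
q=Df+\e^{\gotn-1}g_{\gotn}Y^{\gotn} .
\]
Both $p$ and $q$ have zero average. We look for $u$ in the form $u=\e(Y+w)$.
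Taylor's expansion reads
\[
g\big(c_{0}+\e(Y+w)\big)=f_{\vzero}+\e^{\gotn}g_{\gotn}Y^{\gotn}
+\mu\big(w-pw-R(\e,w)\big),
\]
where
\begin{equation}
-aR(\e,w)=g_{\gotn}\big((Y+w)^{\gotn}-Y^{\gotn}-\gotn Y^{\gotn-1}w\big)
+\sum_{k>\gotn}g_{k}\e^{k-\gotn}(Y+w)^{k} .
\label{eq:R}
\end{equation}
Since $(\e D^{2}+D)Y=\e Df+f-f_{\vzero}$, the function $c_{0}+u(\oo t,\e)$
solves (\ref{eq:ode}) provided
\begin{equation}
(\e D^{2}+D+\mu)\,w=\mu\big(pw+R(\e,w)\big)-\e q .
\label{eq:w}
\end{equation}

The operator on the left multiplies $w_{\nn}$ by
\[
\Delta_{\nn}=\mu+\ii s-\e s^{2},\qquad s=\oo\cdot\nn .
\]
Let $K$ be the operator which multiplies the $\nn$-th Fourier coefficient by
$K_{\nn}$, and $\phi$ the function with coefficients $\phi_{\nn}$, where
\[
K_{\vzero}=1,\quad\phi_{\vzero}=0,\qquad
K_{\nn}=\frac{\mu}{\Delta_{\nn}},\quad
\phi_{\nn}=-\frac{\e q_{\nn}}{\Delta_{\nn}}\quad(\nn\neq\vzero).
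\]
These definitions make sense at $\e=0$ too. As $\Delta_{\vzero}=\mu$ and
$q_{\vzero}=0$, equation (\ref{eq:w}) follows from
\begin{equation}
w-Kpw=\phi+KR(\e,w).
\label{eq:w2}
\end{equation}
In products of operators, $p$ stands for multiplication by $p$.

For $\gotn\ge3$ the operator $Kp$ is not small: it sends $p$ to a function with
average $\laa p^{2}\raa$, whatever the value of $\e$. We therefore substitute
\[
w=(1+Kp)v .
\]
The left side of (\ref{eq:w2}) becomes $v-(Kp)^{2}v$, and it remains to solve
\begin{equation}
v=T(v):=\phi+(KpK)\,pv+KR\big(\e,(1+Kp)v\big).
\label{eq:T}
\end{equation}

\section{Bounds}
\label{sec:3}

Set $B=\Gamma(1+\|Y\|)\ge1$, and let $A$ be any number such that
\[
A\ge\max\Big\{B,\ |a|,\ \|p\|,\ \|aD^{-1}p\|,\
\|f\|+\|g_{\gotn}D^{-1}Y^{\gotn}\|,\ (2\gotn+4)\frac{B^{\gotn+1}}{|a|}\Big\}.
\]
We shall prove Theorem \ref{thm:main} with
\begin{equation}
\e_{0}=(8A)^{-4}.
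\label{eq:eps0}
\end{equation}
A value of $A$ can be read off from the data. Since $Y$ must vanish somewhere,
$|\zeta|\le\max|X|$, so that $\|Y\|_{5\xi/8}\le2C(\xi/8)\|f\|_{3\xi/4}$ by
(\ref{eq:Dinv}). Also
$\laa Y^{\gotn-1}\raa\ge|f_{\nn}/(\oo\cdot\nn)|^{\gotn-1}$ for each
$\nn\neq\vzero$, by Jensen's inequality. Together with (\ref{eq:Dinv}) for
$\delta=\xi/8$, these two inequalities bound every entry of the maximum.

Let $S$ be the set of complex $\e$ with $|\e|<2\e_{0}$ which are either zero or
make an angle less than $\pi/(4\gotn)$ with the real axis. For $\e\in S$ one
has $A^{4}|\e|<1/2048$, and in particular $|\e\mu|\le1/6$ and $B|\e|\le1/2$.

\begin{lemma}\label{lem:symbol}
For $\e\in S$ and all $\nn$ one has
$|\Delta_{\nn}|\ge\frac13\max\{|\mu|,|\oo\cdot\nn|\}$.
\end{lemma}

\begin{proof}
Write $\Delta_{\nn}=(\mu+\ii s)(1+\ii\e s)-\ii\e\mu s$. Both $\mu$ and $\e$ lie
within an angle $\pi/4$ of the real axis. Hence
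$|\mu+\ii s|\ge\max\{|\mu|,|s|\}/\sqrt2$ and $|1+\ii\e s|\ge1/\sqrt2$, while
$|\e\mu s|\le|s|/6$.
\end{proof}

\begin{lemma}\label{lem:K}
For $\e\in S$ one has $\|K\|\le3$, $\|\phi\|\le3A|\e|$ and
$\|KpK\|\le18A|\e|$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:symbol} gives $|K_{\nn}|\le3$ and
$\|\phi\|\le3|\e|\,\|D^{-1}q\|\le3A|\e|$. It also gives
$|K_{\nn}|\le3|\mu|/|\oo\cdot\nn|$ for $\nn\neq\vzero$. If $\nn\neq\nn'$, one
of the numbers $|\oo\cdot\nn|$ and $|\oo\cdot\nn'|$ is at least
$|\oo\cdot(\nn-\nn')|/2$, so that
\[
|K_{\nn}K_{\nn'}|\le\frac{18|\mu|}{|\oo\cdot(\nn-\nn')|} .
\]
Since $p_{\vzero}=0$, for every $h\in\calA_{\rho}$ we get
\[
\|KpKh\|\le\sum_{\nn\neq\nn'}\ee^{\rho|\nn|}
|K_{\nn}\,p_{\nn-\nn'}K_{\nn'}h_{\nn'}|
\le18|\mu|\,\|D^{-1}p\|\,\|h\|\le18A|\e|\,\|h\| . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:R}
For $0<\sigma\le\rho$ the map $R$, with values in $\calA_{\sigma}$, is
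holomorphic for $|\e|<2\e_{0}$ and $\|w\|_{\sigma}<1$. For $\sigma=\rho$ one has
there $\|R(\e,0)\|\le A|\e|$ and $\|\partial_{w}R(\e,w)\|\le A(|\e|+\|w\|)$.
\end{lemma}

\begin{proof}
The $k$-th term of the series in (\ref{eq:R}) has norm at most
$B^{k}|\e|^{k-\gotn}$, and $B|\e|\le1/2$. So the series converges uniformly,
and $\|aR(\e,0)\|\le2B^{\gotn+1}|\e|$. By the binomial formula,
$\|(Y+w)^{\gotn-1}-Y^{\gotn-1}\|\le(1+\|Y\|)^{\gotn-1}\|w\|$. Therefore
\[
\|a\,\partial_{w}R\|\le\gotn B^{\gotn}\|w\|+\sum_{k>\gotn}kB^{k}|\e|^{k-\gotn}
\le(2\gotn+4)B^{\gotn+1}(\|w\|+|\e|). \qedhere
\]
\end{proof}

\section{Convergence and smoothness}
\label{sec:4}

\begin{lemma}\label{lem:contr}
For $\e\in S$ the map $T$ sends the ball $\|v\|\le12A|\e|$ into itself, with
Lipschitz constant at most $|\e|/(4\e_{0})\le1/2$. Moreover
$\|T(0)\|\le6A|\e|$.
\end{lemma}

\begin{proof}
One has $\|1+Kp\|\le4A$, so on the ball $w=(1+Kp)v$ satisfies
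$\|w\|\le48A^{2}|\e|<1$. By Lemmas \ref{lem:K} and \ref{lem:R}, the Lipschitz
constant is at most
\[
18A|\e|\cdot A+3\cdot A(1+48A^{2})|\e|\cdot4A\le606A^{4}|\e|
\le\frac{|\e|}{4\e_{0}} .
\]
The same lemmas give $\|T(0)\|\le3A|\e|+3A|\e|$. Hence the ball is invariant.
\end{proof}

The iterates $v^{(0)}=0$, $v^{(j+1)}=T(v^{(j)})$ thus satisfy
\begin{equation}
\|v^{(j+1)}-v^{(j)}\|\le6A|\e|\Big(\frac{|\e|}{4\e_{0}}\Big)^{j},
\label{eq:rate}
\end{equation}
and they converge, uniformly on $S$, to a solution $v$ of (\ref{eq:T}).

Let $I=(-\e_{0},\e_{0})$. We call a map from $S$ to $\calA_{\rho}$
\emph{regular} if, for every $\sigma<\rho$, it is holomorphic on
$S\setminus\{0\}$ and $C^{\infty}$ on $I$ as a map into $\calA_{\sigma}$.

\begin{lemma}\label{lem:reg}
If $h$ is regular, so is $Kh$. Each iterate $v^{(j)}$ is regular.
\end{lemma}

\begin{proof}
Let $\nn\neq\vzero$ and $\e\in S$. The $\e$-derivatives of $\Delta_{\nn}$ are
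$O(1+s^{2})$, and $|\Delta_{\nn}|\ge|s|/3$. Hence, for all $m\ge0$ and
$\delta>0$,
\[
\big|\partial_{\e}^{m}\Delta_{\nn}^{-1}\big|
\le C_{m}\big(|s|+|s|^{-1}\big)^{m+1}\le C_{m,\delta}\,\ee^{\delta|\nn|}
\]
by (\ref{eq:dio}), with constants independent of $\nn$ and $\e$. Consider the
operator which multiplies each non-zero mode by $\Delta_{\nn}^{-1}$ and
annihilates the constants, acting from $\calA_{\sigma+\delta}$ to
$\calA_{\sigma}$. By these bounds and Taylor's formula, it is holomorphic on
$S\setminus\{0\}$ and $C^{\infty}$ on $I$ in the operator norm. It follows that
$\phi$ is regular and that $K$ preserves regularity. Multiplication by $p$ also
preserves regularity. So does $w\mapsto R(\e,w)$ when $\|w\|<1$, by Lemma
\ref{lem:R}. The second assertion now follows from (\ref{eq:T}) by induction on
$j$.
\end{proof}

\begin{lemma}\label{lem:smooth}
The fixed point $v$ is regular.
\end{lemma}

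\begin{proof}
Holomorphy follows from uniform convergence. Fix $\sigma<\rho$ and $m\ge0$, and
let $\e\in I\setminus\{0\}$. The closed disc with centre $\e$ and radius
$|\e|/(2\gotn)$ lies in $S\setminus\{0\}$, because
$1/(2\gotn)<\sin(\pi/(4\gotn))$, and its points have modulus less than $2|\e|$.
For $j\ge m$, Cauchy's estimate and (\ref{eq:rate}) give
\[
\big\|\partial_{\e}^{m}\big(v^{(j+1)}-v^{(j)}\big)\big\|_{\sigma}
\le m!\Big(\frac{2\gotn}{|\e|}\Big)^{m}12A|\e|\Big(\frac{|\e|}{2\e_{0}}\Big)^{j}
\le12A\,m!\Big(\frac{2\gotn}{\e_{0}}\Big)^{m}2^{-j}.
\]
By Lemma \ref{lem:reg} the left side is continuous on $I$, so the final bound
holds at $\e=0$ as well. Hence the series $v=\sum_{j}(v^{(j+1)}-v^{(j)})$,
whose terms are smooth, converges uniformly on $I$ together with all its
derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\e\in I$ set $w=(1+Kp)v$ and $u=\e(Y+w)$. Since
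$\Delta_{-\nn}=\overline{\Delta_{\nn}}$, all the iterates are real functions,
and so is $u$. By Section \ref{sec:2}, $c_{0}+u(\oo t,\e)$ solves
(\ref{eq:ode}). The function $u$ belongs to $\calA_{\rho}$, hence is analytic
in $\pps$, and $\|u-\e Y\|\le48A^{2}\e^{2}$. It is $C^{\infty}$ in $\e$ by
Lemmas \ref{lem:reg} and \ref{lem:smooth}.
\end{proof}

The proof is constructive: by (\ref{eq:rate}), replacing $v$ with $v^{(j)}$
changes $u$ by at most $48A^{2}\e^{2}(|\e|/4\e_{0})^{j}$ in norm. It also shows
that $u$ is analytic in $\e$ away from the origin, and that the average of the
solution is $c_{0}+\zeta\e+O(\e^{2})$.

\section{Uniqueness}
\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $x_{1}$ and $x_{2}$ be two such solutions, and set $z=x_{1}-x_{2}$ and
$h=g(x_{1})-g(x_{2})$, so that $\e\ddot z+\dot z+\e h=0$. Denote by $M$ the
time average. Multiplying by $z$ and by $\dot z$, and averaging, we find
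\[
M(\dot z^{2})=M(hz),\qquad M(\dot z^{2})=-\e M(h\dot z).
\]
The second identity gives $M(\dot z^{2})\le\e^{2}M(h^{2})$ by the
Cauchy--Schwarz inequality. Moreover $h^{2}\le\Lambda|hz|$, and $hz$ does not
change sign because $g$ is monotone. Therefore
\[
M(h^{2})\le\Lambda|M(hz)|=\Lambda M(\dot z^{2})\le\e^{2}\Lambda M(h^{2}),
\]
so that $M(h^{2})=0$. Being continuous and quasi-periodic, $h$ vanishes
identically. As $g$ is injective on $J$, we conclude that $x_{1}=x_{2}$.
\end{proof}

Under Assumption \ref{hyp:2}, every sufficiently small compact interval centred
at $c_{0}$ can serve as $J$. Thus, for small $\e\neq0$, the solution of Theorem
\ref{thm:main} is the only quasi-periodic solution near $c_{0}$, and it
coincides with those of \cite{G1,G2,CFG}. This also recovers the uniqueness of
the root of the bifurcation equation in \cite{G2}, since distinct roots would
give response solutions with distinct averages.

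\end{document}
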